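# Langevin-type dynamics on spaces with Ricci curvature bounded below: well-posedness, hypocoercivity and stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the Langevin dynamics and the fibre lay-down process on finite-dimensional RCD spaces satisfying a no-boundary condition. This class contains all compact noncollapsed Ricci limit spaces. The generator is essentially m-dissipative in $L^1$, so the dynamics is determined by the distance and the measure. It is hypocoercive exactly when a Poincaré inequality holds, with a dimension-free rate that has the optimal square-root order in nonnegative curvature. We then prove a kinetic counterpart of the Cheeger–Colding spectral convergence theorem. Under measured Gromov–Hausdorff convergence without loss of dimension the processes converge in law, and their eigenvalues in an explicit half-plane converge with multiplicity. Unlike the heat flow, the Langevin dynamics is not stable under collapse.

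## 1. Introduction

Grothaus and Mertin [GM] study the geometric Langevin equation

$$dx_t=v_t\,dt,\qquad Dv_t=-\nabla\Psi(x_t)\,dt-\gamma v_t\,dt+\sqrt{2\gamma}\,dW_t\tag{1.1}$$

on a complete Riemannian manifold, together with its constant-speed variant, the fibre lay-down model. They use the Hilbert space method of Dolbeault, Mouhot and Schmeiser [DMS], and they name rough geometries as a possible direction for generalisation.

The smooth theory has since become quantitative. Cao, Lu and Wang [CLW] found the optimal order of the $L^2$ rate in Euclidean space. Eberle and Lörler [EL1] and Ye, Wang and Zhang [YWZ] obtained it on manifolds under a lower Bakry–Émery bound. Villani [Vi] treats regularisation and entropy decay on compact manifolds, and Chen, Grothaus and Pfohl [CGP] treat singular forces in Euclidean space. The rates in [EL1, YWZ] depend only on the friction, a lower Ricci bound and a Poincaré constant. It is therefore natural to ask whether a lower Ricci bound controls the dynamics itself, as it controls the heat flow [CC, AGS, GMS].

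The difficulty is that (1.1) contains the Christoffel symbols. On a Ricci limit space they are at best square integrable, and the singular set may be dense. A geodesic flow exists on Alexandrov spaces without boundary [KLP, BMS], and Newtonian motion has been constructed in metric spaces with extendable geodesics [FKS]. We know of no earlier construction of (1.1) under a synthetic Ricci bound, and of no Gromov–Hausdorff stability result for it, even among smooth manifolds.

Our construction does not pass through a geodesic flow. In a Sobolev orthonormal frame, the position is transported by a Sobolev vector field, to which the commutator estimate of Ambrosio and Trevisan [AT] applies. All the rough coefficients act in the velocity directions. There the noise absorbs them, as in the Euclidean work of Le Bris and Lions [LL]. It remains to show that the dynamics does not see the set where all frames degenerate.

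The main results are the following.

- The Langevin generator determines a unique Markov semigroup, which is hypocoercive if and only if the position measure satisfies a Poincaré inequality. See Theorem 3.1.
- The semigroup and its slow spectrum are continuous under convergence of spaces of equal dimension. This fails under collapse. See Theorem 3.2, Corollary 3.3 and Example 3.10.
- The same well-posedness, decay and stability results hold for the fibre lay-down model. See Theorem 4.1.
- The associated martingale problems have unique stationary solutions. They are $L^2$-exponentially ergodic under a Poincaré inequality, and they converge in law with the spaces. See Theorem 5.1.

Reflecting boundaries, and initial laws singular with respect to equilibrium, are not treated.

## 2. Preliminaries

We first fix the assumptions on the position space. Let $(X,d)$ be complete and separable, with a probability measure $m$ of full support. The potential is encoded in $m$.

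**Condition 2.1 (Position space (M)).**

- **(M1)** *Curvature:* $(X,d,m)$ is an $\mathrm{RCD}(K,\infty)$ space. We put $k=\sqrt{\max(-K,0)}$.
- **(M2)** *Dimension:* its tangent module has constant finite dimension $n\ge1$.
- **(M3)** *No boundary:* there are finite sums $\chi_j$ of framed functions (Definition 2.3) such that $0\le\chi_j\le1$ and $\int(1-\chi_j+|\nabla\chi_j|)\,dm\to0$.

Every $\mathrm{RCD}(K,N)$ space with $N<\infty$, other than a point, satisfies (M2) [BS].

### 2.1. Second order calculus

Let $\Delta$ be the Laplacian of $(X,d,m)$ and $H_t=e^{t\Delta}$. Unmarked norms are $L^2$ norms, and $(\cdot,\cdot)$ is the $L^2$ scalar product. Put
$$\mathcal W=W^{1,2}\cap L^\infty,\qquad \mathcal D=\{f\in D(\Delta):\ f,|\nabla f|\in L^\infty\}.$$
We use the following facts from [AGS] and [Gi, Chapter 3].

- **(F1)** We have $|\nabla H_tf|^2\le e^{-2Kt}H_t|\nabla f|^2$, and $t|\nabla H_tf|^2\le CH_t(f^2)$ for $t\le1$. Functions with bounded gradient are Lipschitz. In particular $H_tL^\infty\subset\mathcal D$ for $t>0$, and $\mathcal D$ is a core for $\Delta$.
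- **(F2)** Every $f\in D(\Delta)$ has a Hessian, with $\|\operatorname{Hess}f\|\le\|\Delta f\|+k\|\nabla f\|$. If $f,g\in\mathcal D$, then $\langle\nabla f,\nabla g\rangle\in\mathcal W$ and
$$d\langle\nabla f,\nabla g\rangle=\operatorname{Hess}f(\nabla g,\cdot)+\operatorname{Hess}g(\nabla f,\cdot).$$
- **(F3)** If $f\in\mathcal D$, $\Delta f\in W^{1,2}$ and $0\le\eta\in\mathcal W$, then
$$-\tfrac12\int\langle\nabla|\nabla f|^2,\nabla\eta\rangle\,dm\ge\int\eta\,\big(\langle\nabla f,\nabla\Delta f\rangle+K|\nabla f|^2\big)\,dm.$$

Let $\mathcal V$ consist of the finite sums $e=\sum g_j\nabla f_j$ with $g_j\in\mathcal W$ and $f_j\in\mathcal D$. Such a field is bounded, and both $\operatorname{div}e$ and $\nabla e=\sum(dg_j\otimes df_j+g_j\operatorname{Hess}f_j)$ are square integrable. We write $H_\varepsilon\operatorname{div}$ for the adjoint of the bounded operator $-\nabla H_\varepsilon$.

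**Lemma 2.2 (Commutator estimate [AT]).** *For $e\in\mathcal V$, $y\in L^\infty$ and $0<\varepsilon\le1$, the function*
$$\operatorname{div}(e\,H_\varepsilon y)-H_\varepsilon\operatorname{div}(ye)$$
*has $L^1$ norm at most $C_e\|y\|_4$. It tends to $0$ in $L^1$ as $\varepsilon\to0$.*

The proof is recalled in Appendix A.

### 2.2. Frames

For $\mathbf f=(f_1,\dots,f_n)\in\mathcal D^n$ put $G_{jl}=\langle\nabla f_j,\nabla f_l\rangle$ and $\delta_{\mathbf f}=\det G\in\mathcal W$.

**Definition 2.3.** A function $\chi\in\mathcal W$ is *framed* if it vanishes almost everywhere on $\{\delta_{\mathbf f}<c\}$ for some $\mathbf f\in\mathcal D^n$ and $c>0$.

Given $\mathbf f$ and $c$, choose a smooth $\theta:\mathbb R\to[0,1]$ with $\theta=0$ on $(-\infty,c/4]$ and $\theta=1$ on $[c/2,\infty)$. The fields
$$e_a=\theta(\delta_{\mathbf f})\sum_j(G^{-1/2})_{aj}\nabla f_j\in\mathcal V,\qquad a=1,\dots,n,\tag{2.1}$$
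form an orthonormal basis on $U=\{\delta_{\mathbf f}\ge c/2\}$.

A complete smooth weighted manifold of mass one with $\mathrm{Ric}+\operatorname{Hess}\Psi\ge K$ satisfies (M), by a partition of unity. The singular examples come from the next result, proved in Appendix B.

**Proposition 2.4.** *Let $(X,d,\mathcal H^n)$ be an $\mathrm{RCD}(K_0,n)$ space. Suppose that the set $\mathcal S$ of points at which $\mathbb R^n$ is not a tangent cone satisfies $\mathcal H^{n-1}(\mathcal S)=0$. Let $m=e^{-\Psi}\mathcal H^n$ be a probability measure satisfying (M1), with $\Psi$ locally Lipschitz. Then (M) holds.*

Here (M1) is automatic if $\Psi$ is constant or geodesically semiconvex. The hypothesis on $\mathcal S$ holds whenever no tangent cone is a half-space, because then $\dim\mathcal S\le n-2$ [DG]. This covers noncollapsed Ricci limit spaces [CC] and Alexandrov spaces without boundary [Pe].

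### 2.3. The bundle measure and cylinder functions

A measurable orthonormal basis of the tangent module identifies the tangent bundle $TX$ with $X\times\mathbb R^n$, up to measurable rotations of the fibres. Let $\nu$ be the standard Gaussian measure. The bundle measure $\mu=m\otimes\nu$ does not depend on the basis. Neither do the vertical gradient $\nabla_v$ and the operator $S=\Delta_v-v\cdot\nabla_v$.

For $u\in L^2(\mu)$ let $u_l$ be its component of Hermite degree $l$. Thus $u_0$ is the fibrewise average, and $\|\nabla_vu\|^2=\sum_l l\|u_l\|^2$.

For $g\in W^{1,2}$ put $\dot g(x,v)=\langle\nabla g(x),v\rangle$. The algebra $\mathcal C$ of *cylinder functions* consists of all
$$\varphi=\Phi(g_1,\dots,g_p,\dot f_1,\dots,\dot f_q),\qquad g_a\in\mathcal W,\quad f_j\in\mathcal D,$$
where $\Phi$ is smooth and all its derivatives grow at most polynomially. We write $\Phi_a$ for derivatives in the first group of variables and $\Phi^j$ for those in the second.

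If $\chi$ is framed, $w^a=\langle e_a,v\rangle$, $\psi\in\mathcal W$ and $\beta$ is a polynomial, then $\chi\psi\beta(w)\in\mathcal C$. By (M3), $\mathcal C$ is therefore dense in $L^2(\mu)$.

## 3. Hypocoercivity for Langevin dynamics on RCD spaces

For $h\in D(\Delta)$ put $q_h=\operatorname{Hess}h(v,v)-\operatorname{tr}\operatorname{Hess}h$. This function has Hermite degree two, and
$$\|q_h\|=\sqrt2\,\|\operatorname{Hess}h\|\le\sqrt2\,(\|\Delta h\|+k\|\nabla h\|).\tag{3.1}$$
For $\gamma>0$ we define the *Langevin generator* on $\mathcal C$ by
$$L=A+\gamma S,\qquad A\varphi=\sum_a\Phi_a\,\dot g_a+\sum_j\Phi^j\,(\Delta f_j+q_{f_j}).\tag{3.2}$$
It takes values in $L^2(\mu)$. On a weighted manifold, $\Delta f+q_f=\operatorname{Hess}f(v,v)-\langle\nabla\Psi,\nabla f\rangle$, so (3.2) is the generator of (1.1).

**Theorem 3.1 (Well-posedness and hypocoercivity).** *Assume (M).*

1. *The operator $(L,\mathcal C)$ is essentially m-dissipative in $L^1(\mu)$. Its closure generates a Markov semigroup $(T_t)$ with invariant measure $\mu$. No other strongly continuous semigroup on $L^1(\mu)$ has a generator extending $(L,\mathcal C)$.*

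2. *Suppose that $\Lambda\operatorname{Var}_m(h)\le\|\nabla h\|^2$ on $W^{1,2}$, with $\Lambda>0$. Then for all $g\in L^2(\mu)$ and $t\ge0$,*
$$\|T_tg-\mu(g)\|\le e^{\pi/2-\kappa t}\|g-\mu(g)\|,\qquad\kappa=\frac45\,\frac{\gamma\Lambda}{(\gamma+4\sqrt\Lambda+k)^2}.\tag{3.3}$$
*Conversely, a decay bound $\kappa_1e^{-\kappa_2t}$ implies the Poincaré inequality with $\Lambda=(\kappa_2/\kappa_1)^2$.*

3. *For $\gamma\ge1$ and $g\in L^2(\mu)$,*
$$\|(1-\gamma L)^{-1}g-(1-\Delta)^{-1}g_0\|\le\frac{3+k}{\gamma}\,\|g\|.$$

For $K\ge0$ and $\gamma=4\sqrt\Lambda$ the rate is $\sqrt\Lambda/20$, and the converse shows that this order is optimal. In the smooth case, rates of the form (3.3) are due to [CLW, EL1]. Part 3 identifies the large-friction limit as the Laplacian of the space; compare [RT] for closed manifolds.

For the second main theorem, let $X_i$ and $X$ be isometrically embedded in a complete separable space $Z$, with $m_i\to m$ weakly. Measured Gromov–Hausdorff convergence can always be realised in this way [GMS]. Given a coupling of the measures $\mu_i$ and $\mu$, functions on the different tangent bundles become random variables on one probability space, and we compare them there.

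Spectra refer to the generators in complex $L^2$. The exact rate of convergence to equilibrium is
$$r(X)=-\lim_{t\to\infty}t^{-1}\log\|T_t-\mu\|_{L^2\to L^2}.$$

**Theorem 3.2 (Stability).** *Suppose that $X_i$ and $X$ satisfy (M) with the same $K$ and $n$, and fix $\gamma>0$.*

1. *There is a coupling $(x_i,v_i)\sim\mu_i$, $(x,v)\sim\mu$, with $x_i\to x$ almost surely, such that $g_i\to g$ in $L^2$ implies $T_t^ig_i\to T_tg$ in $L^2$ for every $t\ge0$.*

*Suppose in addition that the diameters are uniformly bounded.*

2. *In the half-plane $\operatorname{Re}z>-2\gamma/3$, the spectra of $L_i$ and $L$ consist of isolated eigenvalues of finite algebraic multiplicity. They converge locally in this half-plane, with multiplicities.*

3. *We have $\min\{r(X_i),\gamma/4\}\to\min\{r(X),\gamma/4\}$.*

For bounded $X$, Theorem 3.1(3) shows that $L$ has spectrum at $(-\lambda_1+o(1))/\gamma$ as $\gamma\to\infty$, where $\lambda_1$ is the first positive eigenvalue of $-\Delta$. For large friction, part 3 therefore gives $r(X_i)\to r(X)$.

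**Corollary 3.3.** *Fix $V,D>0$. On the class of closed $n$-manifolds with $\mathrm{Ric}\ge K$, volume at least $V$ and diameter at most $D$, equipped with normalised volume, $\min\{r,\gamma/4\}$ is uniformly continuous for the Gromov–Hausdorff distance.*

*Proof.* The class is precompact, and the volume measures converge along convergent sequences [CC]. The limits satisfy (M) by Proposition 2.4, so Theorem 3.2 applies. ∎

### 3.1. Data conditions

**Lemma 3.4 (Symmetric and antisymmetric parts).** *The operator $A$ is a well-defined antisymmetric derivation on $\mathcal C$, and $\int A\varphi\,d\mu=0$. The formal adjoint of $L$ is thus $L^\dagger=-A+\gamma S$.*

*Proof.* Let $E$ denote the fibrewise average, and put $J=\sum_jE[\Phi^j]\nabla f_j$. The coefficient $E[\Phi^j]$ is a function of the $g_a$ and of the covariance matrix $G_{lr}=\langle\nabla f_l,\nabla f_r\rangle$. Its derivative in $G_{lr}$ is $\frac12E[\Phi^{jlr}]$. The chain rule applies even where $G$ is singular, as one sees by replacing $G$ with $G+\varepsilon I$ and letting $\varepsilon\to0$. Hence $J\in\mathcal V$, and by (F2)
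$$\operatorname{div}J=\sum E[\Phi^j]\Delta f_j+\sum E[\Phi_a^j]\langle\nabla g_a,\nabla f_j\rangle+\sum E[\Phi^{jlr}]\operatorname{Hess}f_l(\nabla f_r,\nabla f_j).$$
By Gaussian integration by parts, the last two sums equal $\sum E[\Phi_a\dot g_a]$ and $\sum E[\Phi^lq_{f_l}]$. So $E[A\varphi]=\operatorname{div}J$, which has integral zero.

Formula (3.2) obeys the Leibniz rule, and it follows that $(A\varphi,\psi)=-(\varphi,A\psi)$. Since $\mathcal C$ is dense, $A\varphi$ does not depend on the representation of $\varphi$. ∎

The following proposition is the main step of the construction. It assumes no regularity of $u$.

**Proposition 3.5 (Energy identity).** *Let $\lambda>0$, and let $u,g\in L^\infty(\mu)$ be real with*
$$(u,(\lambda-L)\varphi)=(g,\varphi)\qquad\text{for all }\varphi\in\mathcal C.\tag{3.4}$$
*Then $\nabla_vu\in L^2$ and $\lambda\|u\|^2+\gamma\|\nabla_vu\|^2=(g,u)$. The same holds with $L^\dagger$ in place of $L$.*

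*Proof.* The map $v\mapsto-v$ exchanges $L$ and $L^\dagger$, so it suffices to treat $L$.

*Step 1: the equation in a frame.* Let $\chi$ be framed, with $e_a$ and $U$ as in (2.1). Over $U$ we use the fibre coordinates $w^a=\langle e_a,v\rangle$. Put
$$e_w=\sum_aw^ae_a,\qquad B^a=Aw^a.$$
Over $U$, the field $B$ is a quadratic polynomial in $w$ with coefficients in $L^2(m)$. For $\psi\in\mathcal W$ and a polynomial $\beta$,
$$A(\chi\psi\beta(w))=\beta\,\langle e_w,\nabla(\chi\psi)\rangle+\chi\psi\,B\cdot\nabla\beta.$$
The integral of this expression vanishes by Lemma 3.4. Writing $\operatorname{div}_\nu=-\nabla_w^*$, we conclude that
$$\operatorname{div}e_w+\operatorname{div}_\nu B=0\qquad\text{a.e. where }\chi\ne0.\tag{3.5}$$

Regard $y=\chi u$ and $F=\chi g+u\dot\chi$ as functions of $(x,w)\in X\times\mathbb R^n$, vanishing for $x\notin U$. Then $y$ is bounded, and $F$ and $yB$ are square integrable. Equation (3.4), tested with $\chi\psi\beta(w)$, becomes
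$$\big(y,\ \lambda\psi\beta-\beta\langle e_w,\nabla\psi\rangle-\psi B\cdot\nabla\beta-\gamma\psi S\beta\big)=(F,\psi\beta).$$

*Step 2: smoothing in the position.* Replace $\psi$ by $H_\varepsilon\psi$, and put $y_\varepsilon=H_\varepsilon y(\cdot,w)$. In the weak sense,
$$\lambda y_\varepsilon+\operatorname{div}(y_\varepsilon e_w)+\operatorname{div}_\nu H_\varepsilon(yB)-\gamma Sy_\varepsilon=H_\varepsilon F+c_\varepsilon,$$
where $c_\varepsilon=\operatorname{div}(y_\varepsilon e_w)-H_\varepsilon\operatorname{div}(ye_w)$. By Lemma 2.2, $\|c_\varepsilon(\cdot,w)\|_1$ is at most $C|w|$ and tends to zero. Hence $c_\varepsilon\to0$ in $L^1(m\otimes\nu)$.

For fixed $\varepsilon$, every term without a $w$-derivative lies in $L^2$. We test the equation with the Hermite truncations of $y_\varepsilon$. This shows first that $\nabla_wy_\varepsilon\in L^2$, and then that
$$\lambda\|y_\varepsilon\|^2+\gamma\|\nabla_wy_\varepsilon\|^2+\tfrac12\int y_\varepsilon^2\operatorname{div}e_w-(H_\varepsilon(yB),\nabla_wy_\varepsilon)=(H_\varepsilon F+c_\varepsilon,y_\varepsilon).\tag{3.6}$$
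The functions $y_\varepsilon$ are uniformly bounded, and $\|H_\varepsilon(yB)\|\le\|yB\|$. So (3.6) bounds $\|\nabla_wy_\varepsilon\|$ uniformly in $\varepsilon$. Therefore $\nabla_wy\in L^2$, and $\nabla_wy_\varepsilon=H_\varepsilon\nabla_wy$ converges strongly.

Let $\varepsilon\to0$ in (3.6). The third and fourth terms cancel, because by (3.5)
$$(yB,\nabla_wy)=-\tfrac12\int y^2\operatorname{div}_\nu B=\tfrac12\int y^2\operatorname{div}e_w.$$
What remains is the identity
$$\int\zeta\,(\lambda u^2+\gamma|\nabla_vu|^2-gu)\,d\mu=\tfrac12\int u^2\dot\zeta\,d\mu\tag{3.7}$$
for $\zeta=\chi^2$.

*Step 3: removing the frame.* The functions $\theta(\delta_{\mathbf f})\pm\chi$ are framed, and the difference of their squares is $4\chi$. Since (3.7) is linear in $\zeta$, it holds for every finite sum of framed functions.

Take $\zeta=\chi_j$ from (M3). The right side is bounded in modulus by $\|u\|_\infty^2\int|\nabla\chi_j|\,dm$, which tends to zero. Fatou's lemma gives $\nabla_vu\in L^2$, and dominated convergence gives the assertion. ∎

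*Proof of Theorem 3.1(1).* If $p$ is smooth with bounded derivatives, Lemma 3.4 gives
$$(p(\varphi),L\varphi)=-\gamma\int p'(\varphi)|\nabla_v\varphi|^2\,d\mu.\tag{3.8}$$
Take $p(s)=s/\sqrt{s^2+\varepsilon}$ and let $\varepsilon\to0$. This yields $\lambda\|\varphi\|_1\le\|(\lambda-L)\varphi\|_1$.

By Proposition 3.5 with $g=0$, no nonzero $u\in L^\infty$ annihilates $(\lambda-L)\mathcal C$. This range is therefore dense in $L^1$, and the Lumer–Phillips theorem applies.

The resulting contractions $T_t$ preserve integrals, so they are positive. They also preserve constants. Uniqueness holds because $\mathcal C$ is a core. ∎

From now on $L$ also denotes the generator of $(T_t)$ on $L^2(\mu)$, and likewise for $L^\dagger$. Both domains contain $\mathcal C$.

**Lemma 3.6.** *We have $L^*=L^\dagger$, and for all $u\in D(L)$,*
$$-\operatorname{Re}(Lu,u)=\gamma\|\nabla_vu\|^2.\tag{3.9}$$

*Proof.* Let $g$ be real with $|g|\le1$, and put $u=(1-L)^{-1}g$. Then $|u|\le1$. Choose $\varphi_l\in\mathcal C$ with $\varphi_l\to u$ and $L\varphi_l\to Lu$ in $L^1$.

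Let $\tau\in C_c^\infty(\mathbb R)$ be the identity on $[-2,2]$. Choose a smooth $p$ that vanishes on $[-1,1]$, with $p'$ compactly supported and $p'\ge|\tau''|$. By (3.8), $\int|\tau''(\varphi_l)||\nabla_v\varphi_l|^2\,d\mu\to0$. Since
$$L\tau(\varphi_l)=\tau'(\varphi_l)L\varphi_l+\gamma\tau''(\varphi_l)|\nabla_v\varphi_l|^2,$$
we may replace $\varphi_l$ by $\tau(\varphi_l)$. Then $\varphi_l\to u$ in $L^2$ as well.

It follows that $(u,(1-L^\dagger)\varphi)=(g,\varphi)$ for bounded $\varphi\in\mathcal C$. Using $N\tau(\varphi/N)$ and letting $N\to\infty$ extends this to all of $\mathcal C$.

Proposition 3.5 now gives (3.9) for $u$. Such functions span a core in $L^2$, and $\nabla_v$ is closed, so (3.9) holds on $D(L)$. Finally, $\mathcal C$ is an $L^1$ core for $L^\dagger$. Hence $(u,g')=(g,(1-L^\dagger)^{-1}g')$ for all bounded $g'$, which proves $L^*=L^\dagger$. ∎

### 3.2. Hypocoercivity conditions

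Microscopic coercivity is contained in (3.9). The macroscopic part is controlled by two moment equations, as in [DMS]. We use them in resolvent form, following [BFLS, EL2], because this form also yields the spectral statements.

For $N>0$, split $u_0=u_<+u_>$, where $u_<=\mathbf 1_{[0,N)}(\sqrt{-\Delta})\,u_0$.

**Lemma 3.7 (Macroscopic estimate).** *If $u\in D(L)$, $z\in\mathbb C$ and $g=(z-L)u$, then*
$$|z|\,\|u_<\|\le N\|u_1\|+\|g\|,\tag{3.10}$$
$$\|u_>\|\le\frac{|z+\gamma|}{N}\|u_1\|+\sqrt2\Big(1+\frac kN\Big)\|u_2\|+\frac{\|g\|}{N}.\tag{3.11}$$

*Proof.* Test the equation with $h\in\mathcal D$ and with $\dot h$, using $L^*=L^\dagger$:
$$z(u_0,h)+(u_1,\dot h)=(g,h),\qquad(z+\gamma)(u_1,\dot h)+(u_0,\Delta h)+(u_2,q_h)=(g,\dot h).\tag{3.12}$$
By (F1) and (3.1), both identities extend to $h\in D(\Delta)$. Take $h=u_<$ in the first and $h=\Delta^{-1}u_>$ in the second. The claims follow from (3.1) and $\|\dot h\|=\|\nabla h\|$. ∎

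*Proof of Theorem 3.1(2) and (3).* Let $u\in D(L)$ have mean zero, let $z=is$ with $s\in\mathbb R$, and put $N=\max(|s|,\sqrt\Lambda)$. If $|s|\le\sqrt\Lambda$, then $u_<=0$. In either case Lemma 3.7 and $\|u-u_0\|\le\|\nabla_vu\|$ give
$$\|u\|\le Q\|\nabla_vu\|+\frac{2\|g\|}{\sqrt\Lambda},\qquad Q=4+\frac{\gamma+k}{\sqrt\Lambda}.$$
By (3.9), $\gamma\|\nabla_vu\|^2\le\|g\|\|u\|$. Young's inequality and $Q^2\ge16\gamma/\sqrt\Lambda$ then yield
$$\|u\|\le\Big(\frac{Q^2}\gamma+\frac4{\sqrt\Lambda}\Big)\|g\|\le\frac{\|g\|}\kappa.$$
Wei's theorem [We] states that a contraction semigroup on a Hilbert space has norm at most $e^{\pi/2-\kappa t}$ if its generator satisfies $\|(is-L)u\|\ge\kappa\|u\|$ for all real $s$. This proves (3.3).

For the converse, let $h\in\mathcal W$ have mean zero. Since $Lh=\dot h$, we have $h=-\int_0^\infty T_t\dot h\,dt$. Hence $\|h\|\le(\kappa_1/\kappa_2)\|\nabla h\|$.

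For part 3, let $\|g\|=1$ and $u=(1-\gamma L)^{-1}g$. By (3.9), $\|\nabla_vu\|\le1/\gamma$. The equations (3.12), with $z=1/\gamma$ and right side $g/\gamma$, combine to
$$(u_0,h-\Delta h)-(g,h)=\gamma^{-1}(u_1-g,\dot h)+(u_2,q_h).$$
If $\|h-\Delta h\|=1$, then $\|\nabla h\|\le\frac12$ and $\|\Delta h\|\le1$, so the right side has modulus at most $(2+k)/\gamma$. Adding $\|u-u_0\|\le1/\gamma$ finishes the proof. ∎

### 3.3. Stability

By Skorokhod's theorem, choose $x_i\sim m_i$ and $x\sim m$ with $x_i\to x$ almost surely. For functions of the position, convergence in $L^2$ as random variables is then the $L^2$-strong convergence of [GMS]. To see this, approximate the limit by bounded continuous functions on $Z$.

We say that $\zeta_i\to\zeta$ *in energy* if, in addition, $\|\nabla\zeta_i\|\to\|\nabla\zeta\|$. The following facts are proved in [GMS, Section 6] and [AH1, Sections 5 and 7].

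- **(S1)** If $\xi_i\to\xi$ in $L^2$ and $F\in C_0([0,\infty))$, then $F(-\Delta_i)\xi_i\to F(-\Delta)\xi$ in $L^2$. Every element of $W^{1,2}(X)$ is a limit in energy.
- **(S2)** Let $\zeta_i\to\zeta$ in energy, and let $\eta_i\to\eta$ in $L^2$ with $\|\nabla\eta_i\|$ bounded. Then the integrals of $\langle\nabla\zeta_i,\nabla\eta_i\rangle$ converge to that of $\langle\nabla\zeta,\nabla\eta\rangle$. If $\eta_i\to\eta$ in energy, the integrands converge in $L^1$.
- **(S3)** If the diameters are bounded, every sequence bounded in $W^{1,2}$ has a subsequence converging in $L^2$.

Call a family $(f_i,f)$ *admissible* if it is a linear combination of families $(H_t^ig,H_tg)$, with $t>0$ and $g$ bounded and Lipschitz on $Z$. For such a family, $f_i$ and $|\nabla f_i|$ are uniformly bounded. Moreover $f_i\to f$ and $\Delta_if_i\to\Delta f$ in energy.

Honda proved weak convergence of Hessians under lower Ricci bounds, and strong convergence under two-sided bounds [Ho]. We need convergence in probability, which we obtain by the truncation method of Boccardo and Murat [BM].

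**Lemma 3.8.** *For admissible families $f,f',f''$,*
$$\operatorname{Hess}f_i(\nabla f_i',\nabla f_i'')\to\operatorname{Hess}f(\nabla f',\nabla f'')\quad\text{in probability}.$$

*Proof.* The functions $\xi_i=|\nabla f_i|^2$ converge in $L^2$ to $\xi=|\nabla f|^2$ by (S2). They are bounded in $W^{1,2}$ by (F2). Applying (F3) to $\|\eta\|_\infty\pm\eta$ gives
$$\Big|\int\langle\nabla\xi_i,\nabla\eta\rangle\,dm_i\Big|\le C\|\eta\|_\infty\qquad(\eta\in\mathcal W(X_i)),$$
with $C$ independent of $i$.

Choose $\zeta_i\to\xi$ in energy, and let $\eta_i$ be the truncation of $\xi_i-\zeta_i$ at the levels $\pm\varepsilon$. Then $\eta_i\to0$ in $L^2$, and (S2) gives
$$\|\nabla\eta_i\|^2=\int\langle\nabla\xi_i-\nabla\zeta_i,\nabla\eta_i\rangle\,dm_i\le C\varepsilon+o(1).$$
The truncation acts only on a set whose measure tends to zero, and $\varepsilon$ is arbitrary. Hence $|\nabla(\xi_i-\zeta_i)|\to0$ in probability. By (S2), $\langle\nabla\xi_i,\nabla f_i'\rangle\to\langle\nabla\xi,\nabla f'\rangle$ in probability.

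The lemma follows by polarisation and from the identity
$$2\operatorname{Hess}f(\nabla f',\nabla f'')=\langle\nabla f',\nabla\langle\nabla f,\nabla f''\rangle\rangle+\langle\nabla f'',\nabla\langle\nabla f,\nabla f'\rangle\rangle-\langle\nabla f,\nabla\langle\nabla f',\nabla f''\rangle\rangle,$$
which is a consequence of (F2). ∎

*Proof of Theorem 3.2(1).* For bounded $g$ on $X$, the function $H_{t/2}g$ has a bounded Lipschitz extension to $Z$. So $H_tg$ belongs to an admissible family. Replacing functions by their images under $H_t$ and letting $t\to0$ has two consequences. First, the cylinder functions built from admissible functions form an $L^1$ core for $L$. Second, by (M3), there are countably many admissible $n$-tuples whose sets $\{\delta_{\mathbf f}>0\}$ cover $X$ up to a null set.

To couple the velocities, let $w$ be a standard Gaussian vector in $\mathbb R^n$, independent of all the positions. Take the first tuple $\mathbf f$ with $\delta_{\mathbf f}(x)>0$, and put
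$$v=\sum_{a,j}w^a(G^{-1/2})_{aj}\nabla f_j(x).$$
Define $v_i$ by the same formula with $\mathbf f_i$ and $x_i$ whenever $\delta_{\mathbf f_i}(x_i)>0$. The probability of this event tends to one. On its complement, use any measurable orthonormal basis. Because $X_i$ has dimension $n$, these frames span the whole fibre, and so $(x_i,v_i)\sim\mu_i$.

For every admissible family, (S2) and Lemma 3.8 now give $\dot f_i\to\dot f$ and $q_{f_i}\to q_f$ in probability. Let $\varphi$ belong to the core above, and let $\varphi_i$ be the same expression on $X_i$. Then $\varphi_i\to\varphi$ and $L_i\varphi_i\to L\varphi$ in probability. Both sequences are bounded in $L^2$, so they converge in $L^1$.

The Trotter–Kato theorem in the form [EK, Theorem 1.6.1] says that such convergence on a core implies convergence of the semigroups. We apply it with conditional expectation given $(x_i,v_i)$ as the map $L^1(\mu)\to L^1(\mu_i)$. This proves the assertion in $L^1$. Truncation and contractivity on $L^\infty$ and $L^2$ give it in $L^2$. ∎

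The same proof applies to the adjoints. In particular $(1-L_i)^{-1}$ and its adjoint converge strongly, in the sense of Theorem 3.2(1).

Write $u_i\rightharpoonup u$ if $\|u_i\|$ is bounded and $(u_i,g_i)\to(u,g)$ whenever $g_i\to g$ in $L^2$. Every bounded sequence has a subsequence converging in this sense. Uniformly bounded operators with strongly convergent adjoints preserve this convergence.

**Lemma 3.9.** *Assume that the diameters are bounded.*

*(a) Let $u_i\rightharpoonup0$ with $\|L_iu_i\|$ bounded, and let $z_i\to z$ with $\operatorname{Re}z>-2\gamma/3$. Then*
$$(\operatorname{Re}z+2\gamma/3)\|u_i\|\le\|(z_i-L_i)u_i\|+o(1).$$

*(b) For $0<\alpha<1/4$ there are $R$ and $C$, depending only on $\alpha,\gamma,k$, such that $\|u\|\le C\|(z-L)u\|$ whenever $\operatorname{Re}z\ge-\alpha\gamma$ and $|z|\ge R$.*

*Proof.* We drop the index $i$ and put $g=(z-L)u$. By (3.9),
$$\operatorname{Re}z\,\|u\|^2+\gamma\|\nabla_vu\|^2\le\|g\|\|u\|.\tag{3.13}$$

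(a) For fixed $N$, the functions $u_<$ are bounded in $W^{1,2}$. By (S3), $\|u_<\|^2=(u,u_<)\to0$. Letting $N\to\infty$ in (3.11) gives $\|u_0\|\le\sqrt2\|u_2\|+o(1)$. Therefore
$$\|u\|^2\le\|u_1\|^2+3\|u_2\|^2+\sum_{l\ge3}\|u_l\|^2+o(1)\le\tfrac32\|\nabla_vu\|^2+o(1).$$
Inserting this in (3.13) proves (a).

(b) Take $N=|z|$ in Lemma 3.7. Up to errors $C(\|u\|+\|g\|)/|z|$, we obtain $\|u_<\|\le\|\nabla_vu\|$ and $\|u_>\|\le\sqrt2\|\nabla_vu\|$. By orthogonality,
$$\|u\|\le2\|\nabla_vu\|+C(\|u\|+\|g\|)/|z|.$$
By (3.13), $\|\nabla_vu\|^2\le\alpha\|u\|^2+\|g\|\|u\|/\gamma$. Since $2\sqrt\alpha<1$, the claim follows. ∎

*Proof of Theorem 3.2(2) and (3).* Apply Lemma 3.9(a) to a constant sequence of spaces. It shows that $z-L$ has closed range and finite-dimensional kernel for $\operatorname{Re}z>-2\gamma/3$. This operator is invertible for $\operatorname{Re}z>0$. By Fredholm theory [Ka, IV.5], the spectrum in the half-plane consists of isolated eigenvalues of finite multiplicity. The same holds for each $L_i$.

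*No spurious eigenvalues.* Let $\Omega$ be a compact subset of the half-plane that avoids the spectrum of $L$. We claim that $(z-L_i)^{-1}$ is uniformly bounded on $\Omega$ for large $i$. Otherwise, along a subsequence, there are $z_i\to z\in\Omega$ and unit vectors $u_i\rightharpoonup u$ with $(z_i-L_i)u_i\to0$. Lemma 3.9(a) gives $u\ne0$. Passing to the limit in
$$u_i=(1-z_i)(1-L_i)^{-1}u_i+o(1)$$
gives $Lu=zu$, a contradiction.

Every $u\in D(L)$ is a limit of some $u_i$ with $L_iu_i\to Lu$, and similarly for the adjoints. The uniform bound therefore implies that the resolvents and their adjoints converge strongly on $\Omega$.

*Multiplicities.* Let $z_0$ be an eigenvalue of $L$ with $c=\operatorname{Re}z_0+2\gamma/3>0$. Take a closed disc of radius $\varepsilon<c$ around $z_0$ that contains no other spectrum of $L$. The Riesz projections $P_i$ of this disc converge strongly to $P$, together with their adjoints. Thus $\operatorname{rank}P_i\ge\operatorname{rank}P$ for large $i$.

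Suppose the inequality is strict along a subsequence. Choose unit vectors $u_i\in\operatorname{ran}P_i$ orthogonal to approximations of a basis of $\operatorname{ran}P$. Any weak limit lies in $\operatorname{ran}P$ and is orthogonal to it, so $u_i\rightharpoonup0$. For each $l\ge0$, the vectors
$$(z_0-L_i)^lu_i=\frac1{2\pi\mathrm i}\oint_{|z-z_0|=\varepsilon}(z_0-z)^l(z-L_i)^{-1}u_i\,dz$$
converge weakly to zero and have norm at most $C\varepsilon^l$. Applying Lemma 3.9(a) $l$ times bounds the same norm below by $c^l-o(1)$. This is impossible for large $l$, and part 2 follows.

*Rates.* By Lemma 3.9(b), the eigenvalues in $\operatorname{Re}z\ge-\alpha\gamma$ lie in a disc independent of $i$, and the resolvents are bounded on the rest of that half-plane. The Gearhart–Prüss theorem therefore identifies $\min\{r,\gamma/4\}$ with the minimum of $\gamma/4$ and the spectral gap on mean-zero functions. Part 3 now follows from part 2. ∎

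**Example 3.10 (Instability under collapse).** Let $a>0$ be a smooth nonconstant function on the circle. The tori with metric $dx^2+\varepsilon^2a(x)^2d\vartheta^2$ have curvature $-a''/a$. As $\varepsilon\to0$ they converge to the circle with measure proportional to $a\,dx$. All these spaces satisfy (M) with a common $K$.

Let $h=h(x)$ be smooth. On the tori, $(T_th,h)$ does not depend on $\varepsilon$. Indeed, in the frame $(\partial_x,(\varepsilon a)^{-1}\partial_\vartheta)$, the generator acting on functions independent of $\vartheta$ does not contain $\varepsilon$. On each of the spaces,
$$\frac{d^4}{dt^4}\Big|_{t=0}(T_th,h)=(L^2h,(L^*)^2h)=\|\Delta h\|^2+2\|\operatorname{Hess}h\|^2-\gamma^2\|\nabla h\|^2.$$
The value on the tori exceeds the value on the circle by $2\|a'h'/a\|^2$, which is positive for $h=a$. So the hypothesis of equal dimensions in Theorem 3.2 cannot be dropped, even under two-sided curvature bounds.

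## 4. Hypocoercivity for the fibre lay-down model

Let $n\ge2$. We assume that there is a bounded vector field $b$ with
$$\Delta f=\operatorname{tr}\operatorname{Hess}f+\langle b,\nabla f\rangle\qquad(f\in\mathcal D).\tag{P}$$
In the setting of Proposition 2.4 with $\Psi$ Lipschitz, this holds with $b=-\nabla\Psi$ [Ha].

Replace each fibre by its sphere of radius $\sqrt n$, and $\nu$ by the uniform measure. Let $\nabla^{\mathbb S}$ and $\Delta^{\mathbb S}$ be the gradient and the Laplacian of that sphere. Let $A_0$ be given by (3.2), with $\operatorname{Hess}f_j(v,v)$ in place of $\Delta f_j+q_{f_j}$. The *fibre lay-down generator* is $L=A+\gamma S$, where now
$$A=A_0+\tfrac n{n-1}\langle b,\nabla^{\mathbb S}\rangle,\qquad S=\tfrac n{n-1}\Delta^{\mathbb S},\qquad\nabla_v=\sqrt{\tfrac n{n-1}}\,\nabla^{\mathbb S}.$$
Up to a constant change of time, this is the operator of [GM, Theorem 4.1]. For $b=0$ it generates kinetic Brownian motion.

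**Theorem 4.1.** *Under (M) and (P), Theorem 3.1 holds for the fibre lay-down generator, with $k$ replaced by $k+\|b\|_\infty/(n-1)$. Theorem 3.2 holds if all the spaces satisfy (P) with uniformly bounded fields.*

*Proof.* The choice of fibre entered Section 3 at four points.

*Invariance.* On the Gaussian bundle, Lemma 3.4 and (P) give
$$\int(A_0\varphi+\langle b,v\rangle\varphi)\,d\mu=0.$$
If $\Phi$ is a homogeneous polynomial in the $\dot f_j$, the integrand is homogeneous in $v$. Its integral over the sphere bundle then vanishes too. Polynomial approximation in $C^1$ extends this to all $\Phi$. Since $\frac n{n-1}\int\langle b,\nabla^{\mathbb S}\varphi\rangle\,d\nu=\int\langle b,v\rangle\varphi\,d\nu$, Lemma 3.4 holds for the new $A$.

*Frames.* Applying $A$ to $\chi(|w|^2-n)=0$ shows that $B$ is tangent to the sphere where $\chi\ne0$. Proposition 3.5 is then proved as before, with spherical harmonics in place of Hermite polynomials.

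*Moments.* On harmonics of degree $l$, the operator $-S$ has eigenvalue $l(l+n-2)/(n-1)\ge l$. Thus $S\dot h=-\dot h$ and $\|\nabla_vu\|^2\ge\sum l\|u_l\|^2$. We also have $\|\dot h\|=\|\nabla h\|$. Finally, $A\dot h=\Delta h+q_h$ with
$$q_h=\operatorname{Hess}h(v,v)-\operatorname{tr}\operatorname{Hess}h-\frac{\langle b,v\rangle\dot h-\langle b,\nabla h\rangle}{n-1}.$$
This is a harmonic of degree two. The variance of a quadratic form on our sphere is at most twice its squared Hilbert–Schmidt norm. So the upper bound on $\|q_h\|$ in (3.1) holds with the new value of $k$. These are the only properties of the fibre used in Section 3.2 and in Lemma 3.9.

*Coupling.* Take $w$ uniform on the sphere. For admissible families, $\langle b_i,\nabla f_i\rangle=\Delta_if_i-\operatorname{tr}\operatorname{Hess}f_i$ converges in probability. So the frame components of $b_i$ converge, and again $L_i\varphi_i\to L\varphi$ in $L^1$. ∎

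## 5. Existence of martingale solutions and $L^2$-exponential ergodicity

Let $L$ be either generator, under the respective assumptions.

**Theorem 5.1.** *There is a stationary Markov process $\eta_t=(x_t,v_t)$ with marginal $\mu$ and semigroup $(T_t)$ that has the following properties.*

1. *For $\varphi\in\mathcal C$, the process $\varphi(\eta_t)-\int_0^tL\varphi(\eta_s)\,ds$ has a continuous version. It is a martingale with quadratic variation $2\gamma\int_0^t|\nabla_v\varphi|^2(\eta_s)\,ds$. The position has a version with $d(x_s,x_t)\le\int_s^t|v_r|\,dr$.*

2. *Every measurable solution of the martingale problem for $(L,\mathcal C)$ whose marginals are bounded by $C\mu$ is Markov with semigroup $(T_t)$.*

3. *Under the Poincaré inequality, for $g\in L^2(\mu)$ and with $\kappa$ from (3.3),*
$$\mathbb E\Big|\frac1t\int_0^tg(\eta_s)\,ds-\mu(g)\Big|^2\le\frac{2e^{\pi/2}}{\kappa t}\operatorname{Var}_\mu(g).$$

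4. *In the situation of Theorem 3.2(1) or its analogue in Theorem 4.1, the position processes converge in law in $C([0,\infty);Z)$.*

*Proof.* The phase space is standard Borel, so the operators $T_t$ have kernels and Kolmogorov's extension theorem yields the process. Strong continuity provides a measurable version. The martingale property follows from $\mathcal C\subset D(L)$.

Put $D_t=\varphi(\eta_t)-\varphi(\eta_0)$ for $t\le1$. The martingale property for the powers of $\varphi$ gives $\mathbb ED_t^2\le Ct$ and
$$\mathbb ED_t^4=\int_0^t\mathbb E\big[4D_s^3L\varphi(\eta_s)+12\gamma D_s^2|\nabla_v\varphi|^2(\eta_s)\big]\,ds.$$
All moments of $D_t$ are bounded, so interpolation gives $\|D_t\|_6\le Ct^a$ for some $a>0$. Since $L\varphi\in L^2$, we obtain $\mathbb ED_t^4\le Ct^{1+a}$. Kolmogorov's criterion provides the continuous version.

The quadratic variation is determined by $L(\varphi^2)-2\varphi L\varphi=2\gamma|\nabla_v\varphi|^2$. It vanishes for functions of the position. Applying this to countably many truncated distance functions completes part 1.

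In part 2, the bound on the marginals extends the martingale property from the core $\mathcal C$ to the whole $L^1$ domain. Apply it to $s\mapsto T_{t-s}u$, with $u$ in that domain. This gives $\mathbb E[u(\eta_t)\mid\mathcal F_s]=T_{t-s}u(\eta_s)$, and such $u$ are dense.

Part 3 follows by integrating (3.3) in the formula for the covariance.

For part 4, iterating the convergence of the semigroups gives convergence of the finite-dimensional distributions. The marginals $m_i$ are tight. Moreover, for $s,t\le T$,
$$d(x_s,x_t)^2\le|t-s|\int_0^T|v_r|^2\,dr,$$
and the last integral has mean $nT$. The path laws are therefore tight. ∎

## Appendix A. The commutator estimate

We prove Lemma 2.2 following [AT]. Let $\psi\in\mathcal D$ with $|\psi|\le1$. Put
$$p_s=H_sy,\qquad\psi_s=H_{\varepsilon-s}\psi,\qquad F(s)=\int p_s\langle e,\nabla\psi_s\rangle\,dm.$$
The commutator, tested with $\psi$, equals $F(0)-F(\varepsilon)$. Integration by parts and (F2) give
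$$F'(s)=\int\Big[-\nabla e(\nabla p_s,\nabla\psi_s)-\nabla e(\nabla\psi_s,\nabla p_s)+\operatorname{div}e\,\big(\langle\nabla p_s,\nabla\psi_s\rangle+p_s\Delta\psi_s\big)\Big]\,dm.$$

By (F1) and Hölder's inequality, the terms with two gradients are bounded by $C_e\|y\|_4/\sqrt{s(\varepsilon-s)}$.

In the last term, write $p_s=p_\varepsilon+(p_s-p_\varepsilon)$. The first summand contributes $\int p_\varepsilon(H_\varepsilon\psi-\psi)\operatorname{div}e\,dm$ to the time integral. For the second, Stein's analyticity theorem for symmetric Markov semigroups gives $\|\Delta H_t\|_{4\to4}\le C/t$. Its contribution to $|F'(s)|$ is therefore at most
$$C_e\|y\|_4\,\frac{\log(\varepsilon/s)}{\varepsilon-s}.$$
Both singular factors have finite integrals over $(0,\varepsilon)$ that do not depend on $\varepsilon$. This proves the bound.

For $y\in\mathcal D$ we have $\operatorname{div}(ye)\in L^2$, and the convergence is immediate. The general case follows because $\mathcal D$ is dense in $L^4$. ∎

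## Appendix B. Frames on noncollapsed spaces

We prove Proposition 2.4. Condition (M2) is known [DG]. In this appendix, ball averages are taken with respect to $\mathcal H^n$. On bounded sets this measure is Ahlfors regular, supports a Poincaré inequality and is comparable to $m$.

The first step is a weak form of the transformation theorem of Cheeger, Jiang and Naber [CJN]; see also [BNS].

*Step 1: harmonic frames degenerate slowly.* Let $x\notin\mathcal S$. If $y_i\to x$ and $r_i\to0$, then $(X,d/r_i,y_i)$ converges to $\mathbb R^n$. This follows from the Bishop–Gromov inequality, volume convergence and volume rigidity [DG].

For $u$ harmonic with respect to $\mathcal H^n$ on $B_r(y)$ and of finite energy, let $E(s)$ be the average of $|\nabla u|^2$ over $B_s(y)$. We claim that, for $y$ near $x$ and $r$ small,
$$E(r/2)\ge2^{-1/4}E(r)\quad\Longrightarrow\quad E(r/4)\ge2^{-1/4}E(r/2).\tag{B.1}$$

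Suppose not. Rescale a sequence of counterexamples so that $r=1$, $E(1/2)=1$ and $u$ has mean zero. Harmonic functions bounded in $W^{1,2}$ have a subsequence converging to a harmonic function, with convergence of the energies on smaller balls [AH2]. We obtain a harmonic function on the Euclidean unit ball with
$$E(1)\le2^{1/4},\qquad E(1/2)=1,\qquad E(1/4)\le2^{-1/4}.$$
For this function $E(s)=\sum_{l\ge0}a_ls^{2l}$ with $a_l\ge0$. Equality must hold in the Cauchy–Schwarz inequality $E(1/2)^2\le E(1)E(1/4)$, so only one $a_l$ is nonzero. Then $4^l=2^{1/4}$, which is impossible. This proves (B.1).

For small $r$ there is a harmonic map $B_{4r}(x)\to\mathbb R^n$ whose Gram matrix $G$ is as close as we wish to the identity in mean [BPS]. It is locally Lipschitz [Ji]. Multiply it by a Lipschitz cut-off with bounded Laplacian that equals one on $B_{2r}(x)$ [MN]. Since $\Psi$ is locally Lipschitz, this gives a tuple $\mathbf f\in\mathcal D^n$.

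For $y\in B_r(x)$, let $G_s(y)$ be the average of $G$ over $B_s(y)$. Iterating (B.1) for every linear combination of the $f_j$ gives
$$G_s(y)\ge c\,s^{1/4}I\qquad(s=2^{-l}r,\ l\ge0).\tag{B.2}$$

*Step 2: nondegeneracy outside an $\mathcal H^{n-1}$-null set.* By (F2), $|\nabla G|^2$ is integrable. The standard density theorem for integrable functions then gives
$$\int_{B_s(y)}|\nabla G|^2\,d\mathcal H^n=O(s^{n-1})\qquad\text{for }\mathcal H^{n-1}\text{-almost every }y.$$
At such a point, the Poincaré inequality bounds the mean oscillation of $G$ on $B_s(y)$ by $Cs^{1/2}$. Hence $y$ is a Lebesgue point of $G$, and $|G_s(y)-G(y)|\le Cs^{1/2}$. Comparison with (B.2) shows that $G(y)$ is positive definite.

*Step 3: the cut-off functions.* Choose a Lipschitz function $0\le\zeta\le1$ with compact support $\mathcal K$ such that $\int(1-\zeta+|\nabla\zeta|)\,dm$ is small. We remove three families of open balls from $\mathcal K$. In each family, $\sum r_j^{n-1}$ can be made as small as we wish.

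The first family covers $\mathcal S\cap\mathcal K$. The compact remainder is covered by finitely many balls from Step 1, with tuples $\mathbf f^1,\dots,\mathbf f^p$. Put $\delta=\sum_l\delta_{\mathbf f^l}$.

By Step 2, $\delta$ has a positive Lebesgue value at $\mathcal H^{n-1}$-almost every remaining point. The second family covers the exceptional points.

The third family covers the points $y\in\mathcal K$ for which
$$\int_{B_s(y)}|\nabla\delta|^2\,d\mathcal H^n>s^{n-1}\qquad\text{for some }s<s_0.$$
Vitali's lemma selects disjoint balls $B_{s_j}$ of this kind whose fivefold enlargements cover these points. Their union has measure $O(s_0)$, and $\sum s_j^{n-1}$ is at most the integral of $|\nabla\delta|^2$ over that union. So the sum tends to zero with $s_0$.

On the compact set $\mathcal K'$ that remains, the ball averages of $\delta$ are continuous and converge uniformly, at rate $s^{1/2}$, to a positive function. Hence $\delta\ge c>0$ almost everywhere on $\mathcal K'$.

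Enumerate the removed balls as $B_{r_j}(y_j)$. With $\theta$ as in (2.1), put
$$\psi_N=\max_{j\le N}\min\{1,(2-d(\cdot,y_j)/r_j)_+\},\qquad\chi=\zeta\,\theta(\delta)\,(1-\psi_N).$$
Then $\int(\psi_N+|\nabla\psi_N|)\,dm\le C_{\mathcal K}\sum r_j^{n-1}$. The function $1-\theta(\delta)$ and its gradient vanish almost everywhere on $\mathcal K'$, while $\psi_N\to1$ on $\mathcal K\setminus\mathcal K'$. By dominated convergence,
$$\int\zeta(1-\psi_N)\big(1-\theta(\delta)+|\nabla\theta(\delta)|\big)\,dm\to0\qquad(N\to\infty).$$
So $\int(1-\chi+|\nabla\chi|)\,dm$ can be made arbitrarily small.

Finally, wherever $\chi\ne0$, some $\delta_{\mathbf f^l}$ is at least $c/(4p)$. Let $\theta_l$ be a smooth function of $\delta_{\mathbf f^l}$ that equals one from $c/(4p)$ upwards and vanishes below $c/(8p)$. Then
$$\chi=\sum_l\chi\,\theta_l\prod_{j<l}(1-\theta_j)$$
is a finite sum of framed functions. This proves (M3). ∎
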